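# Sharp bound and exact solution for the anomalous gravitational response of excited-state Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate (BEC) in an excited state of a box can shift its center of mass against gravity. For interacting atoms, this has been known only from numerical examples. In this Letter, we prove it for every excited state and every repulsive local equation of state, and show that the ideal gas has the smallest response of all. For contact interactions, we obtain the response in closed form and locate the field that reverses the lift at strong coupling. We also prove that, at every coupling, weak gravity accelerates the adiabatic expansion of all odd states with at least three nodes.

---

Ultracold atoms allow gravity, confinement and interactions to be controlled separately. Condensates have been studied in free fall [1], held in optical boxes [2], imprinted with long-lived dark solitons [3], and placed in expanding rings that imitate a growing universe [4]. Their excited states need not minimize any energy, so the sign of their response to a force is not fixed by equilibrium thermodynamics.

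Jiang and Zheng [5] found numerically that gravity lifts an excited BEC in a box and accelerates its expansion in a growing trap. Their analytic argument applies to the ideal gas and shows that some excited states must respond in this way. For the ideal gas, the response of every level follows from the known Stark shift of the square well [6,7]. With contact interactions, the zero-field states are known elliptic functions [8], and Kanada and Misumi have recently analyzed the strong-coupling states of an unbounded linear trap [9]. To our knowledge, neither the sign nor the size of the interacting response has been established in general.

In this Letter, we first prove an optimal lower bound on the response, valid for all repulsive local interactions. We then solve the Gross-Pitaevskii (GP) case exactly and go beyond linear response at strong coupling. Finally, we derive the accelerating expansion and show where it fails. We work in mean-field theory and treat the expansion in the adiabatic approximation.

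We consider a one-dimensional box and set $\hbar$, the atomic mass and the box length to one. A real stationary state, with density $\rho=\phi^2$, satisfies

$$-\tfrac12\phi''+gx\phi+f(\rho)\phi=\mu\phi,\qquad \phi(\pm\tfrac12)=0,\qquad \int\rho\,dx=1. \tag{1}$$

Here $f$ is any smooth nondecreasing function. The GP equation has $f=\lambda\rho$, while other choices describe transverse swelling or strong correlations [10]. Let $x_n=\int x\rho\,dx$ for the state with $n$ nodes, and put $N=n+1$. The weak-field *gravitic susceptibility* [5] is $\chi_n=dx_n/dg|_{g=0}$.

At $g=0$, the state consists of $N$ congruent arches of alternating sign and half-width $a=1/(2N)$. Each arch is even about its center. It is the ground state of its own cell, which is unique by convexity in $\rho$ [11].

This state continues uniquely and smoothly to small $g$. To see this, let

$$\mathcal L=-\tfrac12\partial_x^2+f+2\rho f'-\mu .$$

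By the implicit function theorem, it suffices to exclude a nonzero Dirichlet solution of $\mathcal L\psi=\delta\mu\,\phi$ with $\langle\phi|\psi\rangle=0$. Such a $\psi$ is the variation of the periodic solution under a change of $\mu$ and of the slope at the lower wall. Since $\psi$ vanishes at the upper wall, the period is unchanged to first order. Thus $\psi$ vanishes at every node and repeats from arch to arch as $\phi$ does. On one arch we then have $\langle\phi|\psi\rangle=\langle\psi|\mathcal L|\psi\rangle=0$. But $\mathcal L\ge-\frac12\partial_x^2+f-\mu$, whose simple ground state on the arch is $\phi$, with eigenvalue zero. Hence $\psi=0$. By reflection, $\mu$ is even and $x_n$ is odd in $g$.

Our main result is that *for every nondecreasing $f$ and every $n\ge1$,*

$$\boxed{\;\chi_n\ \ge\ \frac{N^2\pi^2-15}{12\pi^4N^4}\ >\ 0 .\;} \tag{2}$$

*Equality holds only if $f$ is constant over the densities present. The ground state always has $\chi_0<0$.* The middle expression is the ideal-gas value [6], so the bound is optimal for each $n$.

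To prove this, we integrate the first-order equation directly, in the spirit of Dalgarno and Lewis [12]. The function $\psi=\partial_g\phi|_{g=0}$ obeys $\mathcal L\psi=-x\phi$, and $q=\phi'$ obeys $\mathcal Lq=0$. Their Wronskian $\mathcal W=q\psi'-q'\psi$ is odd and has $\mathcal W'=x\rho'$. Integration by parts gives

$$\mathcal W=x\rho-\int_0^x\rho\,dt,\qquad \chi_n=\int\mathcal W'\,\frac{\psi}{q}\,dx=-\,\mathrm{f.p.}\!\int\frac{\mathcal W^2}{q^2}\,dx. \tag{3}$$

The finite part (f.p.) removes intervals of half-width $\delta$ around the antinodes and drops the term proportional to $1/\delta$. The walls contribute nothing, since $\psi=0$ and $q\ne0$ there.

Let $y$ be measured from the center $\zeta_j$ of an arch, and let $A$ be the amplitude. Define

$$z=A^2-\rho,\qquad \bar z=\frac1a\int_0^a z\,dy,\qquad \Gamma(y)=\int_0^y t\,z'(t)\,dt .$$

On this arch, $\mathcal W=-\zeta_j(z-\bar z)-\Gamma$. The cross term in $\mathcal W^2$ is odd in $y$, and $\sum_j\zeta_j^2=N(N^2-1)a^2/3$. We obtain the exact formula

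$$\chi_n=2N\Big[\frac{N^2-1}{3}\,a^2D-I\Big],\qquad D=-\,\mathrm{f.p.}\!\int_0^a\frac{(z-\bar z)^2}{q^2}dy,\qquad I=\int_0^a\frac{\Gamma^2}{q^2}dy. \tag{4}$$

The term $-I$ is the ordinary sag inside each arch. It is the only term for $N=1$, so $\chi_0<0$. The term $D$ comes from the rearrangement of the arches.

We now bound $D$ and $I$ by comparison with a truncated cosine. On $0\le y\le a$, write $\phi=A\cos\vartheta$, with $\vartheta$ rising from $0$ to $\pi/2$. We have $\phi''=-Q\phi$, where $Q=2(\mu-f)$ is positive at $y=0$ and nondecreasing in $y$. Moreover,

$$q^2=z\,\vartheta'^2=\int_0^zQ\,dz .$$

Thus $\vartheta'^2$ is a running average of $Q$, so $\vartheta$ is convex and $\vartheta'^2\le Q$. Rescale temporarily so that $A=\vartheta'(0)=1$, and call the rescaled half-width $\theta$. Then $\vartheta'\ge1$, $\vartheta\ge y$ and $\theta\le\pi/2$. Consequently,

$$z\ge\sin^2y,\qquad \bar z\ge c(\theta)\equiv\frac12-\frac{\sin2\theta}{4\theta}.$$

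It follows that

$$D\ge-\,\mathrm{f.p.}\!\int_0^\theta\frac{(z-\bar z)^2}{z}dy=\theta\bar z-\bar z^2\,\mathrm{f.p.}\!\int_0^\theta\frac{dy}{z}\ \ge\ \theta c+c^2\cot\theta\equiv D_*. \tag{5}$$

These comparisons are legitimate because the compared integrands have the same double pole.

Next, $v=\Gamma/|q|\ge0$ satisfies $v'=\phi\,(2y-vQ/|q|)$. By convexity,

$$\frac{Q}{|q|}\ge\frac{\vartheta'}{\sin\vartheta}\ge\frac{\vartheta}{y\sin\vartheta}\ge\frac1{\sin y}.$$

For $\vartheta=y$, the corresponding function is $v_*=(\sin2y-2y\cos2y)/(4\sin y)$. It obeys $v_*'=\cos y\,(2y-v_*/\sin y)$, and the bracket is nonnegative. Since $\phi\le\cos y$, we get $(v-v_*)'\le-\phi\,(v-v_*)/\sin y$. Both functions vanish at $y=0$, so $v\le v_*$ and

$$I\le I_*\equiv\int_0^\theta\Big[\big(\tfrac14-y^2\big)\cos^2y+\frac y2(\sin2y-\cot y)+\frac{y^2}{4\sin^2y}\Big]dy, \tag{6}$$

where the integrand is $v_*^2$.

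The problem now depends on the single parameter $\theta$. Define

$$d_1=\frac{D_*}{(1-c)\theta^3},\qquad d_2=\frac{\theta^2D_*-I_*}{(1-c)\theta^5}.$$

We claim that both are strictly decreasing on $(0,\pi/2]$. Put $b_k=(-4)^k/(2k+1)!$ and $\theta\cot\theta=1-\sum_{k\ge1}\beta_k\theta^{2k}$. All $\beta_k$ are positive, with $\beta_2=\frac1{45}$, $\beta_3=\frac2{945}$ and $\beta_4=\frac1{4725}$. Expanding (6) and

$$D_*=\theta c+\frac{\cot\theta}4-\frac{\cos^2\theta}{2\theta}+\frac{2\sin2\theta+\sin4\theta}{32\theta^2}$$

gives

$$\begin{aligned}\theta D_*&=\sum_{k\ge2}\Big[(4^k+4k^2-2k-1)\frac{b_k}8-\frac{\beta_k}4\Big]\theta^{2k},\\ \frac{I_*}\theta&=\sum_{k\ge2}\Big[(4k^2-6k+1)\frac{b_k}8+\frac{\beta_k}4\Big]\theta^{2k}.\end{aligned}$$

Hence $d_1(0)=4/9$, $d_2(0)=16/45$, and for $i=1,2$,

$$G_i\equiv(1-c)\,[d_i-d_i(0)]=\sum_{k\ge3}\Big[P^{(i)}_k\frac{b_k}8-\frac{i\beta_k}{4}\Big]\theta^{2k-4}. \tag{7}$$

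Here, with $\ell_k=(2k+1)!/(2k-3)!$,

$$P_k^{(1)}=4^k+4k^2-2k-1-\frac{\ell_k}9,\qquad P_k^{(2)}=4^k+4k-2-\frac{4\ell_k}{45}.$$

The $k=3$ terms of (7) vanish. The $k=4$ coefficients are $-32/14175$ and $0$. For $k\ge5$, the $\beta_k$ terms are decreasing functions of $\theta$. For the remaining terms, note that

$$P_5^{(1)}=233,\quad P_6^{(1)}<2321,\quad P_5^{(2)}=338,\quad P_6^{(2)}<2593,$$

and that $4^k/2<P_k^{(i)}<4^k$ for $k\ge6$. Thus $0<P^{(i)}_{k+1}<10P^{(i)}_k$ for all $k\ge5$. After differentiation, the $b_k$ terms with $k\ge5$ form an alternating series with a negative first term. The ratio of consecutive magnitudes is at most $\frac43\cdot10\cdot\pi^2/156<1$, so the sum is negative. Therefore $G_i$ is negative and strictly decreasing. Since $1-c$ is positive and decreasing, the claim follows.

At $\theta=\pi/2$ we must have $\vartheta=y$. This is the ideal gas, for which (5) and (6) are equalities and $d_1,d_2>0$. Hence $d_1,d_2>0$ throughout. In the original units, normalization gives $1=A^2-\bar z\le A^2(1-c)$, so that $D\ge a^3d_1$ and $a^2D-I\ge a^5d_2$. For $N\ge2$, Eq. (4) yields

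$$\chi_n\ge2Na^5\Big[\frac{N^2-4}{3}\,d_1(\theta)+d_2(\theta)\Big].$$

The right side has its unique minimum at $\theta=\pi/2$, where it equals the ideal-gas value. This proves (2).

Hereafter we take $f=\lambda\rho$ with $\lambda>0$. The zero-field state is $\phi=A\,\mathrm{sn}(2NK(x+\frac12)\,|\,m)$ [8]. Here $K$ and $E$ are the complete elliptic integrals of parameter $m$, and we write $m_1=1-m$ and $e=E/K$. Equation (1) fixes $A^2=m/(1-e)$ and $\lambda=4N^2K(K-E)$. *For all $n\ge0$ and $\lambda>0$, the susceptibility is*

$$\boxed{\;\chi_n=\frac{N^2K^2\mathcal A-\mathcal B}{48N^4K^4\,m\,m_1^2\,(1-e)},\;} \tag{8}$$

$$\mathcal A=(1+m)e^3-3m_1e^2+3m_1^2e-m_1^2,\qquad \mathcal B=2(1-mm_1)e-m_1(2-m).$$

To derive this, rescale to $\phi=\mathrm{sn}\,u$ with $0\le u\le K$ and $y=K-u$. Let $s=\mathrm{dn}^2u$ and $w=s-e=Z'$, where $Z$ is Jacobi's zeta function and $Z(0)=Z(K)=0$. Then $m(z-\bar z)=w$ and $m\Gamma=yw+Z$. Introduce

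$$h=m_1-(1+m)s,\qquad r=(1-s)\,[(1+m)s-mm_1].$$

The identity $m_1^2/q^2=h-(\ln\mathrm{cn})''-m(\ln\mathrm{dn})''$ and one integration by parts give

$$m_1^2\ \mathrm{f.p.}\!\int_0^K\frac{U^2}{q^2}du=\int_0^K(U^2h+4UVr)\,du. \tag{9}$$

This holds for $(U,V)=(w,1)$ and $(yw+Z,\,y)$, both of which satisfy $U'=Vw'$.

Using $s'^2=4s(1-s)(s-m_1)$ and $s''=-6s^2+4(2-m)s-2m_1$, one checks the polynomial identities

$$w^2h+4wr=S''+k_0w-\mathcal A,\qquad 2wh+4r=(1+m)w''-2h_0w-2k_0, \tag{10}$$

where

$$h_0=m_1-(1+m)e,\qquad k_0=2em_1-(1+m)e^2-m_1^2,\qquad S=\tfrac14(1+m)w^2+\tfrac12h_0w .$$

The first pair $(U,V)$ immediately gives $m^2m_1^2D=K\mathcal A$. For the second pair, the right-hand integrand of (9) becomes

$$y^2S''+(1+m)yZw''-\mathcal Ay^2+\big[k_0y^2Z-h_0yZ^2-\tfrac13(1+m)Z^3\big]'.$$

The total derivative integrates to zero. With a bar denoting the mean over $[0,K]$,

$$\int_0^K y^2S''du=2K[\bar S-S(0)],\qquad \int_0^K yZw''du=\frac K2\big[(1-e)^2-3\overline{w^2}\big],$$

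and $\overline{w^2}=\frac13[2(2-m)e-m_1]-e^2$. Hence $m^2m_1^2I=K(\mathcal B-K^2\mathcal A)/3$. Inserting $D$ and $I$ into (4) and restoring the scale factor $A^2/(2NK)^5$ gives (8).

For $m\to0$, we have $\mathcal A\simeq m^2/2$ and $\mathcal B\simeq15m^2/8$, which reproduces the ideal-gas value in (2). For $\lambda\to\infty$, we have $K^2\mathcal A\simeq\mathcal B\simeq2/K$, $m_1\simeq16\exp(-2K)$ and $K=\sqrt\lambda/(2N)+\frac12+o(1)$. At fixed $n\ge1$, therefore,

$$\chi_n\simeq\frac{N(N^2-1)}{192\,\lambda^{5/2}}\exp\Big(2+\frac{2\sqrt\lambda}{N}\Big). \tag{11}$$

This growth reflects the exponentially weak forces between distant kinks, familiar from Ref. [13].

Since $|x_n|<1/2$, such a large response must saturate in an exponentially weak field. We next determine what happens beyond that point. *Fix $n\ge1$ and $\gamma>0$, and let $\lambda\to\infty$ with $\exp[-o(\sqrt\lambda)]\le g\le\gamma\sqrt\lambda$. Then every $n$-node solution of (1) has*

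$$x_n=\frac{n}{\sqrt\lambda}-\frac{g}{12\lambda}+o(\lambda^{-1/2}). \tag{12}$$

*The lift thus reverses at $g\simeq12n\sqrt\lambda$.* The mechanism is that all solitons collect at the lower wall. The analogous clustering in an unbounded trap is described asymptotically in Ref. [9].

For the proof, put $\varepsilon=\lambda^{-1/2}$, $\rho_{\rm TF}=(\mu-gx)/\lambda$ and $\nu=\rho_{\rm TF}-\rho$, so that $\varepsilon^2\phi''=-2\nu\phi$. At the density maximum, $\rho_{\rm TF}\ge\rho\ge1$. Hence $\rho_{\rm TF}\ge1-\gamma\varepsilon$ everywhere. The concave function $\sqrt{\rho_{\rm TF}}$ is then a supersolution.

If $(x-\delta,x+\delta)$ lies inside one arch, the zero-field arch on this interval with chemical potential $\mu-g(x+\delta)$ is a subsolution. Its peak density differs from its Thomas-Fermi value by a fraction at most $m_1\le C\exp(-2K)$, with $2K\ge\delta/\varepsilon$. The maximum principle, applied to the ratios of these functions to $|\phi|$, gives

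$$0\le\nu(x)\le g\varepsilon^2\delta+C\rho_{\rm TF}\exp(-\delta/\varepsilon). \tag{13}$$

If the interval is too short to support an arch, the upper bound is trivial. Applying (13) in the longest arch and using normalization shows that $\rho_{\rm TF}=O(1)$. Now take $\delta$ to be the smaller of $\sqrt\varepsilon$ and the distance to the nearest zero. Integration gives $\int\nu\,dx=O(\varepsilon)$, so $\rho_{\rm TF}=1+O(\varepsilon)$.

The quantity $H=\nu^2-\varepsilon^2\phi'^2$ satisfies $H'=-2g\varepsilon^2\nu\le0$ and varies by $o(1)$ across the box. It is nonnegative at the antinodes and at most $o(1)$ in the middle of the longest arch. Hence $H\to0$ uniformly, and $\varepsilon|\phi'|\to1$ at each zero. On the scale $\varepsilon$, the profile near each zero therefore converges to $\pm\tanh$. By (13) and dominated convergence, each node $\xi_j$ removes a mass $2\varepsilon+o(\varepsilon)$, and the contributions of the two walls to $x_n$ cancel at this order. Thus

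$$x_n=-\frac{g\varepsilon^2}{12}-2\varepsilon\sum_{j=1}^n\xi_j+o(\varepsilon). \tag{14}$$

Integrating $H'$ from the highest node $\xi_n$ to an antinode above it gives $H(\xi_n)\ge g\varepsilon^3$ for small $\varepsilon$. Hence $\nu\ge(g\varepsilon^3)^{1/2}$ everywhere below $\xi_n$. Suppose that a lower arch had length at least $2\delta$, for some fixed $\delta\le1/(2\sqrt\gamma)$. At its midpoint, (13) would imply $(g\varepsilon^3)^{1/2}\le C'\exp(-\delta/\varepsilon)$, contradicting the lower bound on $g$. Therefore all $\xi_j\to-\frac12$, and (14) becomes (12).

In experiments, these predictions can be tested with the tilted tube proposed in Ref. [5], for which the unit of $g$ is $5.3\times10^{-4}\,\mathrm{m/s^2}$ with $^{87}$Rb in a $10\,\mu$m box. For one node and $m=0.7$, tabulated values of $K$ and $E$ give $\lambda\approx27.7$ and $\chi_1\approx3.9\times10^{-3}$. This is about three times the ideal-gas value $1.31\times10^{-3}$. Testing the bound (2) requires no knowledge of the equation of state.

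We now turn to the expanding space of Ref. [5]. The BEC occupies an arc $|x|<\alpha/2$ in the potential $g|x|$, with $\alpha$ growing linearly in time. Its radius is $R=\int|x|\rho\,dx$, evaluated in the instantaneous stationary state. Consider an odd state with $2n+1$ nodes; the example in Ref. [5] has $n=3$. Each half of the arc is a copy of (1) with $n$ nodes, field $g\alpha^3/8$ and coupling $\lambda\alpha/4$. Therefore

$$R(\alpha)=\frac\alpha4+\frac g{16}\,\alpha^4\,\chi_n(\lambda\alpha/4)+O(g^3). \tag{15}$$

The remainder is uniform, together with its $\alpha$ derivatives, on compact ranges of $\alpha>0$. Without gravity, the BEC exactly follows the space. With gravity, it lags behind for $n=0$ and runs ahead for $n\ge1$.

Acceleration requires more than $\chi_n>0$, because the effective coupling also changes. We prove that *for every $n\ge1$ and $\lambda\ge0$,*

$$\frac{d^2}{d\alpha^2}\Big[\alpha^4\chi_n(\lambda\alpha/4)\Big]>0\qquad\text{for all }\alpha>0. \tag{16}$$

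*Thus $d^2R/dt^2>0$ over any finite stage of the expansion, provided $g>0$ is small enough.*

The case $\lambda=0$ is immediate. Otherwise, introduce

$$X=K(K-E)\propto\alpha,\qquad Y=K(E-m_1K),\qquad W=KE,$$

which obey a form of Halphen's system [14]. Write

$$\sigma=Y+W,\qquad p=YW,\qquad \Delta=(W-Y)^2,\qquad \eta=X\sigma-p,\qquad \Omega=mm_1^2K^8 .$$

Let a dot denote $2mm_1K^2\,d/dm$. The standard derivatives of $K$ and $E$ give

$$\begin{gathered}\dot X=X\sigma+p,\qquad \dot\sigma=2p,\qquad \dot p=p\sigma+X\Delta,\qquad \dot\Delta=-4X\Delta,\\ \dot\eta=6Xp,\qquad \dot\Omega=(2\sigma-4X)\Omega,\qquad \ddot X=2\sigma\dot X-2Xp .\end{gathered} \tag{17}$$

We need the elementary inequalities

$$0<Y<\min(X,W),\qquad X(W-Y)<p,\qquad W>\frac{\pi^2}4,\qquad X<p. \tag{18}$$

With integrals over $[0,K]$, the first follows from $W-Y=m_1K^2$ and $X-Y=mK\int(\mathrm{sn}^2-\mathrm{cn}^2)>0$. The next two follow from

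$$\dot W=p-X(W-Y)=K^2(E^2-m_1K^2)>0,$$

which is the Cauchy-Schwarz inequality for $\int\mathrm{dn}^2=E$ and $\int\mathrm{dn}^{-2}=E/m_1$. The last follows from

$$p=mK^2\int\mathrm{cn}^2\int\mathrm{dn}^2\ge mK^2\Big(\int\mathrm{cn}\,\mathrm{dn}\Big)^2=X+Y.$$

Since $\eta=XY+W(X-Y)$, they also imply $XY<\eta<2XY$.

In these variables, (8) reads $\chi_n=G/(48N^4X)$, where

$$\Omega G=N^2(2p^2+Xp\sigma-X^2\Delta)-(X^2\sigma+8Xp-\sigma\eta).$$

We must show that $X^3G$ is strictly convex in $X$. Differentiating with (17) gives $\Omega\dot G=N^2F_1-F_2$, with

$$F_1=\sigma\dot X^2+2Xp^2,\qquad F_2=4X^3\sigma+2X^2p+(2\sigma^2+4X\sigma)\eta+2Xp\sigma+10p^2 .$$

Put $\delta_0=4/\pi^2$. Using $X<p\le\sigma^2/4$, $\eta<2\delta_0Xp$ and $1<\delta_0\sigma$, and then $p<X\sigma$, we find

$$F_2<(1+2\delta_0)X^2\sigma^3+6\delta_0Xp\sigma^2+10\delta_0p^2\sigma+2Xp^2<\tfrac52F_1. \tag{19}$$

In particular, $G'\equiv dG/dX>0$ for $N\ge2$.

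Let $\tau=p/X$, so that $\tau<\sigma<\tau+2X$. Equations (17) and (18) give

$$\frac{\dot X}X=\sigma+\tau,\qquad \sigma<\frac{\dot p}p<\sigma+\tau,\qquad \frac{\dot\sigma}\sigma<2Y,\qquad \frac{\dot\eta}\eta<6W,\qquad \frac{3\sigma}2<\frac{\ddot X}{\dot X}<2\sigma .$$

Applied term by term, these bounds yield $\dot F_1>3\sigma F_1$ and $\dot F_2<(7\sigma+\tau)F_2$. They also show that the logarithmic derivative of $X^6/(\Omega\dot X)$ exceeds $2\sigma+6\tau+4X$, and hence exceeds $4\sigma+4\tau$. Together with (19), this gives

$$\frac{\Omega\dot X^2}{X^6F_1}\,(X^6G')'>3N^2\sigma-\tfrac52(7\sigma+\tau)+\big(N^2-\tfrac52\big)(4\sigma+4\tau).$$

The right side equals $(7N^2-\frac{55}2)\sigma+(4N^2-\frac{25}2)\tau$, which is positive for $N\ge2$. Since $G>0$ by (2),

$$(X^3G)''=6XG+X^{-3}(X^6G')'>0,$$

which proves (16).

The weak-field condition cannot be dropped. At fixed $g>0$ and $\lambda\to\infty$, Eq. (12) gives

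$$R=\frac\alpha4+n\sqrt{\alpha/\lambda}+o(\lambda^{-1/2}).$$

The leading correction is concave in $\alpha$. Once the solitons have collected at the center, the expansion therefore decelerates.

In conclusion, we have shown that a weak gravitational field lifts every excited state of a repulsive condensate in a box, and that the ideal gas sets the exact minimum of this effect. For contact interactions, the susceptibility is given by (8) at all couplings. At strong coupling it is exponentially large, and the lift persists up to $g\simeq12n\sqrt\lambda$.

We have also established gravity-induced accelerating expansion for all odd states with at least three nodes, at every repulsive contact coupling and sufficiently weak field. Expanding states of even parity, nonadiabatic corrections and dynamical stability in the field are not treated here.

---

[1] T. van Zoest *et al.*, Science **328**, 1540 (2010).

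[2] A. L. Gaunt *et al.*, Phys. Rev. Lett. **110**, 200406 (2013).

[3] C. Becker *et al.*, Nat. Phys. **4**, 496 (2008).

[4] S. Eckel *et al.*, Phys. Rev. X **8**, 021021 (2018).

[5] L. Jiang and J.-H. Zheng, arXiv:2206.15456.

[6] H. A. Mavromatis, Am. J. Phys. **59**, 738 (1991); M. Belloni and R. W. Robinett, arXiv:0802.2217.

[7] O. Olendski, arXiv:1502.03013.

[8] L. D. Carr, C. W. Clark, and W. P. Reinhardt, Phys. Rev. A **62**, 063610 (2000).

[9] K. Kanada and T. Misumi, arXiv:2612.40466.

[10] A. Muñoz Mateo and V. Delgado, Phys. Rev. A **77**, 013617 (2008); E. B. Kolomeisky *et al.*, Phys. Rev. Lett. **85**, 1146 (2000).

[11] For this convexity argument, see E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[12] A. Dalgarno and J. T. Lewis, Proc. R. Soc. A **233**, 70 (1955).

[13] J. Carr and R. L. Pego, Commun. Pure Appl. Math. **42**, 523 (1989).

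[14] G. Halphen, C. R. Acad. Sci. Paris **92**, 1101 (1881).
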